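\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\gs}{g_\varepsilon}
\newcommand{\sym}{\nabla^{\mathrm{sym}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Scalar curvature and a sharp energy threshold]{A sharp energy threshold for concentration at critical points of the scalar curvature in singularly perturbed Maxwell systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed three-dimensional Riemannian manifold we study arbitrary positive solutions of the singularly perturbed Klein--Gordon--Maxwell and Schr\"odinger--Maxwell systems with exponent $p\in(2,6)$. We prove that every solution whose normalized energy is $o(1/(\eps|\log\eps|))$ is asymptotically a sum of well separated ground states, and that all its peaks approach the critical set of the scalar curvature. Nothing is assumed on the shape of the solution, and the number of peaks may diverge. Both conclusions can fail at energies of order $1/(\eps|\log\eps|)$.
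\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension three, with scalar curvature $S_g$. For $\eps>0$, $q>0$ and $2<p<6$ we deal with positive solutions $(u,v)$ of the electrostatic Klein--Gordon--Maxwell system
\begin{equation}\label{KGM}
\begin{cases}
-\eps^2\Delta_gu+au=u^{p-1}+\omega^2(qv-1)^2u&\text{in }M,\\
-\Delta_gv+(1+q^2u^2)v=qu^2&\text{in }M,
\end{cases}
\end{equation}
where $\omega^2<a$, and of the Schr\"odinger--Maxwell system
\begin{equation}\label{SM}
\begin{cases}
-\eps^2\Delta_gu+u+\omega uv=u^{p-1}&\text{in }M,\\
-\Delta_gv+v=qu^2&\text{in }M,
\end{cases}
\end{equation}
where $\omega\ge0$. After multiplying $u,v,\eps,q,\omega$ by constants we may assume that $a-\omega^2=1$ in \eqref{KGM}. For $\omega=0$ both systems reduce to
\begin{equation}\label{scalar}
-\eps^2\Delta_gu+u=u^{p-1}\quad\text{in }M.
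\end{equation}

These systems describe standing waves of a charged field. Their variational study began with Benci--Fortunato \cite{BF1,BF2}. In the Euclidean semiclassical setting, clusters of peaks were built by D'Aprile--Wei \cite{DW} and Ruiz--Vaira \cite{RV}. On closed manifolds, Druet--Hebey \cite{DH} obtained existence and a priori bounds for fixed $\eps$, and Ghimenti--Micheletti \cite{GM} bounded from below the number of low energy solutions.

\medskip
For small $\eps$ the scalar curvature comes into play. Byeon--Park \cite{BP} showed that least energy solutions of \eqref{scalar} concentrate at its maximum points. Micheletti--Pistoia \cite{MP} found a one-peak solution near each stable critical set of $S_g$, and Dancer--Micheletti--Pistoia \cite{DMP} found clusters of any fixed number of peaks at its isolated minima. Ghimenti--Micheletti--Pistoia \cite{GMP} extended the result of \cite{MP} to \eqref{KGM} and \eqref{SM}.

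These results concern minimizers, or solutions built from a given ansatz. Problems of this type also have solutions with a diverging number of peaks \cite{LNW,AWZ}, with chains of peaks along segments \cite{AMW}, and with concentration on submanifolds \cite{CGM}. This raises the question of \emph{which solutions are governed by the scalar curvature}. The classical necessary conditions for concentration in related problems \cite{Wa,We}, as well as the quantitative decomposition in \cite{CFL}, deal with a bounded number of peaks.

\medskip
In this paper we show that the scalar curvature governs all positive solutions up to an energy which diverges as $\eps\to0$, and we find the optimal order of this energy. Let $U$ be the positive radial decaying solution of $-\Delta U+U=U^{p-1}$ in $\R^3$. Set $W_{\eps,\xi}=\chi(d_g(\cdot,\xi))\,U(d_g(\cdot,\xi)/\eps)$, where the fixed cut-off $\chi$ equals $1$ near $0$ and is supported below the injectivity radius. We use the norm and the normalized energy
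\[
\|u\|_\eps^2=\frac1{\eps^3}\int_M(\eps^2|\nabla_gu|^2+u^2)\,d\mu_g,\qquad
\E_\eps(u)=\frac{\eps^{-3}\int_Mu^p\,d\mu_g}{\int_{\R^3}U^p\,dx}.
\]
Thus one peak has energy close to $1$. Our main result is the following.

\begin{thm}\label{main}
There are $\eps_0,\Lambda_0,C>0$ with the following property. Let $\eps\in(0,\eps_0)$ and let $(u,v)$ be any positive solution of \eqref{KGM} or \eqref{SM} such that
\[
\Lambda:=\eps|\log\eps|\,\E_\eps(u)\le\Lambda_0 .
\]
Then $u$ has finitely many local maximum points $\xi_1,\dots,\xi_N$, and:
\begin{itemize}
\item[(i)] $d_g(\xi_i,\xi_j)\ge\frac14\eps|\log\eps|$ for $i\ne j$, $v\le C\eps^2N^{2/3}$, and
\[
|\E_\eps(u)-N|+\Big\|u-\sum_{i=1}^NW_{\eps,\xi_i}\Big\|_\eps^2\le\eps^{1/4};
\]
\item[(ii)] $|\nabla_gS_g(\xi_i)|\le C\Lambda^{1/3}$ for every $i=1,\dots,N$.
\end{itemize}
\end{thm}

The error in (i) is small in absolute terms, although $N$ may be of order $1/(\eps|\log\eps|)$. To our knowledge the theorem is new also for equation \eqref{scalar}. The order of the threshold cannot be improved, either in (i) or in (ii).

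\begin{thm}\label{sharp}
There is a metric $g$ on the three-torus such that, for all small $\eps$, each of the systems \eqref{KGM}, \eqref{SM} has a positive solution $(u_\eps,v_\eps)$ with $\eps|\log\eps|\,\E_\eps(u_\eps)\to4\pi$ and with the following properties. The number $N_\eps$ of local maximum points of $u_\eps$ satisfies $N_\eps-\E_\eps(u_\eps)\to\infty$, and $|\nabla_gS_g|\ge1$ at all of them.
\end{thm}

For a generic metric, $S_g$ is a Morse function \cite{MP2}. By \cite[Theorem 1]{GMP}, each nondegenerate critical point of $S_g$ is the limit of a family of one-peak solutions. Together with Theorem \ref{main} this gives a characterization.

\begin{cor}
Let $S_g$ be a Morse function. A point of $M$ is a limit, as $\eps\to0$, of local maximum points of positive solutions of \eqref{KGM} (or of \eqref{SM}) with energy $o(1/(\eps|\log\eps|))$ if and only if it is a critical point of $S_g$.
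\end{cor}

There are two difficulties. First, when the energy diverges, a blow-up limit could be a non-decaying entire solution, such as those of Dancer \cite{Da}, so there is no approximate solution to start from. We use instead an exact conservation law, in the spirit of Schoen's Pohozaev identity \cite{Sc}. To every solution we attach a tensor $\tau$ whose divergence is the electric force plus a multiple of the gradient of the scalar curvature. Up to small errors, $\tr\tau$ is nonnegative and measures how far $u$ is from the ground state. This leads to (i).

Second, the forces between peaks may be much larger than the force due to the curvature, and $M$ has in general no Killing field to make them cancel. We show that $\tau$ is almost nonnegative as a quadratic form. We then test it with an almost parallel vector field which expands everywhere, but does so slowly where the charge is dense. This leads to (ii).

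In Section \ref{prel} we derive the conservation law, state the main steps and prove Theorem \ref{main}. Section \ref{sign} deals with the sign of $\tau$, Section \ref{dec} with the decomposition into peaks and Section \ref{loc} with their location. Theorem \ref{sharp} is proved in Section \ref{opt}. Appendix \ref{appA} contains the facts on the ground state and Appendix \ref{appB} the construction of the vector field.

\section{Preliminaries and outline of the proof of Theorem \ref{main}}\label{prel}

The letters $c,C$ denote positive constants depending only on $(M,g),p,q,\omega$, and $\eps$ is always small. We write $L=|\log\eps|$ and $\E=\E_\eps(u)$.

\subsection{The ground state}

Let $f(t)=t^{p-1}-t$ and $F(t)=t^p/p-t^2/2$. Let $U_b$ solve $U_b''+\frac2rU_b'+f(U_b)=0$ with $U_b(0)=b$, $U_b'(0)=0$. We use the following classical results \cite{GNN,Kw,Mc}.
\begin{itemize}
\item[(U1)] $U=U_{b_0}$ for some $b_0>1$, $U'<0$ on $(0,\infty)$, and $U\sim ce^{-r}/r$, $U'/U\to-1$ as $r\to\infty$. Every positive decaying solution of $\Delta u+f(u)=0$ in $\R^3$ is a translate of $U$.
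\item[(U2)] If $b>b_0$, then $U_b$ has a first zero $R_b$, and $U_b'<0$ on $(0,R_b]$.
\item[(U3)] $\psi=\partial_bU_b|_{b=b_0}$ changes sign exactly once and tends to $-\infty$.
\end{itemize}
Write $U(r)=\U(h)$ with $h=r^2/2$. Since $U$ is even and analytic, $\U$ extends to an interval $[-h_0,\infty)$, $h_0>0$, on which $\U'<0$ and
\begin{equation}\label{ode}
2h\,\U''+3\,\U'+f(\U)=0 .
\end{equation}
We introduce the following functions of $h$:
\begin{gather*}
\alpha=-\frac{\U''}{\U'},\qquad\beta=-\frac{\U}{\U'},\qquad\gamma=\beta'=\alpha\beta-1,\qquad H=h\,\U'^2+F(\U),\\
\Phi=\int_h^\infty H,\qquad m=\frac{\beta H}{\U^2},\qquad\kappa=3-2(1+\gamma)m .
\end{gather*}
By \eqref{ode}, $H'=-2\U'^2$, so $H$, $\Phi$ and $m$ are positive. The next two lemmas are proved in Appendix \ref{appA}.

\begin{lem}\label{coef}
{\rm(i)} As $h\to\infty$ we have $\beta^2/(2h)\to1$, $m\to1$ and $\Phi/\U^2\to\frac12$. Moreover $1/\beta$ and $\gamma$ tend to $0$ with all their derivatives with respect to $-\log\U$.

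{\rm(ii)} If $h_0$ is small, then $c\le\kappa\le C$ on $[-h_0,\infty)$.

{\rm(iii)} There is a smooth radial function $Q_0\ge cU^{-2}$ on $\R^3$ such that
\[
\Delta Q_0-2\alpha\,x\cdot\nabla Q_0-2(\alpha+\alpha'|x|^2)Q_0=0,\qquad\alpha=\alpha(|x|^2/2).
\]
\end{lem}

\begin{lem}\label{grad}
Let $u$ be a bounded positive solution of $\Delta u+f(u)=0$ in $\R^3$. Then $u\le b_0$, and $h=\U^{-1}(u)$ satisfies $|\nabla h|^2\le2h$. If $|\nabla h|^2=2h$ at one point, then $u$ is a translate of $U$.
\end{lem}

Comparing the gradient with that of a one-dimensional model is an idea of Modica \cite{Mo} and Kr\"oger \cite{Kr}; see \cite{Su} for recent sharp comparison theorems for semilinear equations. We claim no novelty for Lemma \ref{grad}.

We also use the following theorem \cite{CL}. Every nonnegative solution of $\Delta z=z$ in $\R^3$ has the form
\begin{equation}\label{herg}
z(x)=\int_{S^2}e^{x\cdot\nu}\,d\mu(\nu)
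\end{equation}
for a finite measure $\mu\ge0$. In particular $\log z$ is convex if $z\not\equiv0$.

\subsection{The rescaled problem}

From now on distances, derivatives, integrals and the curvatures $\mathrm{Rm}$, $\Ric$, $S$ refer to the metric $\gs=\eps^{-2}g$, unless they carry the index $g$. Thus $|\nabla^j\mathrm{Rm}|\le C_j\eps^{2+j}$ and $|\nabla S|=\eps^3|\nabla_gS_g|$. Balls of radius $r$ have volume at most $Cr^3$, and the diameter is at most $C/\eps$. Both systems become
\begin{equation}\label{sys}
\Delta u+f(u)=Vu,\qquad-\Delta v+\eps^2v=\eps^2\varrho .
\end{equation}
For \eqref{SM}, $V=\omega v$ and $\varrho=qu^2$. For \eqref{KGM}, $V=\omega^2qv(2-qv)$ and $\varrho=q(1-qv)u^2$, and $v\le1/q$ by the maximum principle. In both cases $0\le V\le Cv$, $0\le\varrho\le qu^2$, and for a constant $k_0\ge0$
\begin{equation}\label{force}
u^2\nabla V=k_0\,\varrho\nabla v .
\end{equation}

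We have $v(x)=\int G(x,y)\varrho(y)\,dy$, where $\eps^{-3}G$ is the Green function of $-\Delta_g+1$. It is symmetric and, with $d=d(x,y)$,
\begin{equation}\label{green}
\begin{gathered}
c\,\eps^2d^{-1}\le G\le C\eps^2d^{-1},\qquad|\nabla_xG|\le C\eps^2d^{-2},\\
\Big|\nabla_x\Big(G-\frac{\eps^2}{4\pi d}\Big)\Big|\le C\eps^4|\log(\eps d)|\quad\text{if }\eps d\le c .
\end{gathered}
\end{equation}
The first line is standard. The second follows from it and from Green's formula, because $(-\Delta_g+1)d_g^{-1}=O(d_g^{-1})$ off the pole. We set
\[
\eta=\eps^2+v,\qquad Z=\{u\ge1/2\},\qquad w=-\log u .
\]

\begin{lem}\label{apriori}
Assume $\eps\E\le1$. Then $\E\ge c$, $u\le C$, $|\nabla^jw|\le C_j$ for $j\ge1$, and $|\nabla^jv|+|\nabla^jV|\le C_j\eta$ for $j\ge0$. Moreover
\begin{gather}
\eta\le C\eps^2\E^{2/3},\qquad\eta(y)\le C(1+d(x,y))\,\eta(x),\label{eta}\\
u(x)\le Ce^{-c\,d(x,Z)},\qquad\int_Mu\le C\E.\label{decay}
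\end{gather}
\end{lem}

\begin{proof}
Testing \eqref{sys} with $u$ gives $\|u\|_{H^1}^2\le C\E$. By \eqref{green} and the Sobolev inequality on unit balls,
\begin{equation}\label{vH1}
v\le C\eps^2\|u\|_{H^1}^2\le C\eps .
\end{equation}
So $V$ is bounded. The equation $-\Delta u=u^{p-1}$ has no positive solution in $\R^3$ \cite{GS}, hence blowing up at a maximum point gives $u\le C$. By Harnack's inequality the values of $u$ on a unit ball are comparable. At a local maximum point $u\ge1$, so $\E\ge c$.

Now $v(x)$ is comparable to $\eps^2\int u^2(y)(1+d(x,y))^{-1}dy$. This gives the second bound in \eqref{eta}, and the first one follows by splitting the integral at $d=\E^{1/3}$. The bounds on derivatives follow from interior estimates for \eqref{sys}.

Outside $Z$ we have $\Delta u\ge cu$. By comparison, $u(x)\le(1-c)\sup_{B(x,1)}u$ whenever $d(x,Z)\ge1$, and iteration gives the first bound in \eqref{decay}. The second follows since $Z$ is covered by $C\E$ unit balls.
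\end{proof}

We assume $\eps\E\le1$ from now on. Take a sequence of solutions with $\eps_k\to0$ and points $x_k$, and use normal coordinates at $x_k$. Up to a subsequence, one of the following holds in $C^\infty_{\rm loc}(\R^3)$:
\begin{itemize}
\item[(I)] $u\to\bar u$, a bounded positive solution of $\Delta\bar u+f(\bar u)=0$;
\item[(II)] $u(x_k)\to0$ and $u/u(x_k)\to\bar u$, a positive solution of $\Delta\bar u=\bar u$.
\end{itemize}
We speak of limits of type I and of type II.

\subsection{A conservation law}

By Lemma \ref{grad}, applied to limits of type I, $\max u\le b_0+o(1)$. So $h=\U^{-1}(u)$ is a smooth function on $M$, and we regard $\alpha,\beta,\dots,\kappa$ as functions on $M$ by composing with $h$. Note that $dh=\beta\,dw$. We define
\begin{align*}
A&=\beta^{-1}(\gs-\nabla^2h)=\beta^{-1}\gs-\nabla^2w-\gamma\,dw\otimes dw,\\
P&=\beta^{-2}(2h-|\nabla h|^2)=2h\beta^{-2}-|\nabla w|^2,\\
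D&=u^2(|A|+|P|).
\end{align*}
These quantities are bounded, and they vanish for the Euclidean ground state. Put $Q=\beta^2P$. Subtracting \eqref{ode} from \eqref{sys}, differentiating $Q$ and commuting derivatives of $h$, we get
\begin{equation}\label{first}
\begin{gathered}
\tr(\beta A)=\alpha Q+\beta V,\qquad\nabla Q=2\beta A\nabla h,\\
\dv(\beta A)=\nabla\tr(\beta A)-\Ric(\nabla h).
\end{gathered}
\end{equation}
The divergence of the second identity gives
\begin{equation}\label{Qeq}
\Delta Q-2\alpha\langle\nabla h,\nabla Q\rangle-2(\alpha+\alpha'|\nabla h|^2)Q=-2\beta^2|A|^2+O(\eta\beta^2),
\end{equation}
where the last term stands for $2\beta V+2\langle\nabla(\beta V),\nabla h\rangle-2\Ric(\nabla h,\nabla h)$. In the same way, $(A,P)$ solves the \emph{linear} system
\begin{equation}\label{lin}
\begin{gathered}
\tr A=(1+\gamma)P+V,\qquad\nabla P=2A\nabla w-2\gamma P\nabla w,\\
(\nabla_i+\gamma w_i)A_{jk}-(\nabla_j+\gamma w_j)A_{ik}=(\mathrm{Rm}*\nabla w)_{ijk},
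\end{gathered}
\end{equation}
where $*$ denotes a contraction. We call \emph{stress} of the solution the symmetric tensor
\[
\tau=u^2\big[m\,(A-(\tr A)\gs)+(P+V)\gs\big]-\Phi\Ric .
\]

\begin{prop}\label{law}
We have
\begin{equation}\label{div}
\dv\tau=u^2\nabla V-\tfrac12\Phi\nabla S .
\end{equation}
Moreover $\tr\tau=\kappa u^2P+O(\eta u)$ and $cD-C\eta u\le|\tau|\le CD+C\eta u$.
\end{prop}

\begin{proof}
Write $\tau=\tau_0+Vu^2\gs-\Phi\Ric$, with $\tau_0=H(\beta A-\tr(\beta A)\gs)+\U'^2Q\,\gs$. By \eqref{first} and $H'=-2\U'^2$,
\begin{align*}
\dv\tau_0&=-2\U'^2\big(\beta A\nabla h-\tr(\beta A)\nabla h\big)-H\Ric(\nabla h)-2\alpha\U'^2Q\nabla h+2\U'^2\beta A\nabla h\\
&=2\U'^2\beta V\nabla h-H\Ric(\nabla h)=-V\nabla u^2+\Ric(\nabla\Phi).
\end{align*}
Since $\dv\Ric=\frac12\nabla S$, we obtain \eqref{div}. The formula for the trace follows from \eqref{lin}. Since $\kappa\ge c$ and $m\ge c$, the trace of $\tau$ controls $u^2P$ and $u^2\tr A$, and its trace-free part controls that of $u^2A$, up to $O(\eta u)$.
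\end{proof}

\begin{rem}
Two integrations by parts give $\frac14\int_{\R^3}\Phi(|x|^2/2)\,dx=\frac1{30}\int_{\R^3}|x|^2|\nabla U|^2dx$. This is the coefficient of $-\eps^2S_g$ in the reduced energy of \cite{MP,GMP}. So \eqref{div} is an exact counterpart of their expansion, valid without any ansatz.
\end{rem}

\subsection{Outline of the proof of Theorem \ref{main}}

The first step, carried out in Section \ref{sign}, concerns the sign of the stress. Let $\tau=\tau^+-\tau^-$ be the splitting into positive and negative parts, and put
\[
D_R(x)=\int_{B(x,R)}(1+d(x,y))^{-6}D(y)\,dy .
\]

\begin{prop}\label{point}
{\rm(a)} $uP\ge-C\eta$. Consequently $u^2|P|\le C\tr\tau+C'\eta u$.

Moreover, for every $\sigma>0$ there is $R\ge2$ such that, for $\eps\le1/R$ and $x\in M$,
\begin{itemize}
\item[(b)] $D(x)\le\sigma D_R(x)+R\int_{B(x,R)}(u^2|P|+\eta u)$;
\item[(c)] $|\tau^-(x)|\le\sigma D_R(x)+R\int_{B(x,R)}\eta u$, provided $u(x)\le1/R$.
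\end{itemize}
\end{prop}

The second step is to test \eqref{div} with a dilation. This is done in Section \ref{dec}.

\begin{prop}\label{peaks}
If $\Lambda$ is small enough, then $u$ has finitely many local maximum points $\xi_1,\dots,\xi_N$, and statement {\rm(i)} of Theorem \ref{main} holds. Moreover, for each $t>0$ and for $\eps$ small depending on $t$, the set $\{u\ge t\}$ lies within distance $C(t)$ of $\{\xi_1,\dots,\xi_N\}$.
\end{prop}

The last step, in Section \ref{loc}, is to test \eqref{div} with a perturbed translation.

\begin{prop}\label{where}
There is $\delta_0>0$ such that, if $\Lambda$ is small enough and $\Lambda^{1/2}\le\delta\le\delta_0$, then $|\nabla_gS_g(\xi_i)|\le C(\delta+\Lambda\delta^{-2})$ for every $i$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is contained in Proposition \ref{peaks}. Part (ii) is Proposition \ref{where} with $\delta=\Lambda^{1/3}$.
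\end{proof}

\section{The sign of the stress}\label{sign}

In this section we prove Proposition \ref{point}. We first observe that \eqref{lin} is elliptic.

\begin{lem}\label{ell}
The pair $T=(A,P)$ satisfies $\|T\|_{C^{1,1/2}(B(x,1))}\le C\int_{B(x,2)}|T|+C\eta(x)$.
\end{lem}

\begin{proof}
The first two equations of \eqref{lin} express $\nabla P$ and $\nabla\tr A$ as linear functions of $T$, up to terms which are $O(\eta)$ together with their derivatives. The coefficients are bounded together with their derivatives. By the trace of the third equation, the same is true for $\dv A$. Taking the divergence of the second and third equations, we get $|\Delta T|\le C(|T|+|\nabla T|+\eta)$. Interior $W^{2,6}$ estimates give the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{point}]
\emph{Step 1: proof of {\rm(a)}.} Put $z=uP$. Suppose that along a sequence $\eps_k\to0$ the minimum of $z/\eta$, attained at $x_k$, equals $-K_k\to-\infty$.

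Assume first that the limit is of type II. We insert $Q=\beta^2z/u$ in \eqref{Qeq}. Using $\alpha\nabla h=(1+\gamma)\nabla w$, Lemma \ref{coef}(i) and $\Delta w-|\nabla w|^2=u^{p-2}-1-V$, we find
\[
\Delta z-z\le o(1)(|z|+|\nabla z|)+C\eta\quad\text{at }x_k .
\]
At this point $z=-K_k\eta$, $|\nabla z|=K_k|\nabla\eta|\le CK_k\eta$ and $\Delta z\ge-K_k\Delta\eta\ge-K_k\eps_k^2\eta$. Hence $K_k(1-o(1))\le C$, a contradiction.

Assume now that the limit is of type I. Since $P(x_k)<0$, Lemma \ref{grad} gives $\bar u=U(r)$ with $r=|x-x_0|$ for some $x_0$. Set
\[
\phi_k=\frac{Q}{K_k\,\eta(x_k)\,Q_0(x-x_0)} .
\]
Then $\phi_k(0)\le-c_1<0$. By \eqref{eta} and Lemma \ref{coef}, on each fixed ball $\{r\le R\}$ we have $\phi_k\ge-C_1(1+r)^3U(r)$ for large $k$. Here $c_1$ and $C_1$ do not depend on $R$. The operator in \eqref{Qeq} converges to the one which annihilates $Q_0$. Therefore
\[
\Delta\phi_k+\langle X_k,\nabla\phi_k\rangle\le o(1)\quad\text{on }\{r<R\}\cap\{\phi_k<0\},
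\]
with vector fields $X_k$ bounded uniformly in $k$. The maximum principle gives $c_1\le C_1(1+R)^3U(R)+o(1)$, which is false for large $R$. So $uP\ge-C\eta$. The second assertion follows from Proposition \ref{law}.

\medskip\emph{Step 2: a limit system.} Fix $\sigma$ and suppose that (b), or (c), fails for $R=k\to\infty$ at points $x_k$. Put $d_k=D(x_k)$. If (c) fails, Proposition \ref{law} and Lemma \ref{ell} show that $|\tau^-(x_k)|$ and $d_k$ are comparable, with constants depending on $\sigma$. So in both cases
\begin{equation}\label{norm}
D_k(x_k)+k\,(\eta u)(x_k)\le C_\sigma d_k .
\end{equation}
The numbers $t_k=d_k/u(x_k)^2$ are bounded, and $\eta(x_k)/t_k\to0$. By Lemma \ref{ell}, a subsequence of $(A,P)/t_k$ converges in $C^1_{\rm loc}$ to a pair $(\bar A,\bar P)$ with $|\bar A(0)|+|\bar P(0)|=1$. It solves the limit of \eqref{lin}, in which $V=0$ and $\mathrm{Rm}=0$. By (a) and \eqref{norm},
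\begin{equation}\label{growth}
\bar P\ge0,\qquad\int_{\R^3}(1+|x|)^{-6}\,\bar u^2(|\bar A|+\bar P)<\infty .
\end{equation}

Suppose that the limit is of type II and that $P\to0$ locally. Then $|\nabla\bar u|=\bar u$, so \eqref{herg} forces $\bar u=e^{-x\cdot\nu_0}$ for a unit vector $\nu_0$. The limit system is then
\begin{equation}\label{plane}
\tr\bar A=\bar P,\qquad\nabla\bar P=2\bar A\nu_0,\qquad\partial_i\bar A_{jk}=\partial_j\bar A_{ik}.
\end{equation}
We note that
\begin{equation}\label{liou}
\text{a solution of \eqref{growth} and \eqref{plane} with $\bar P\equiv0$ has $\bar A\equiv0$.}
\end{equation}
Indeed $\partial_{\nu_0}\bar A=\nabla(\bar A\nu_0)=0$, while $\bar u$ grows exponentially in the direction $-\nu_0$.

\medskip\emph{Step 3: proof of {\rm(b)}.} If (b) fails, then $\bar P\equiv0$, and hence $P\to0$ locally. For a limit of type II, \eqref{liou} gives a contradiction. For a limit of type I, Lemma \ref{grad} gives $\bar u=U(|x-x_0|)$. The third equation of the limit system says that $\beta\bar A=\nabla^2\zeta$ for a function $\zeta$, and the second one says that $\nabla^2\zeta\,(x-x_0)=0$. So $\nabla\zeta$ is constant along the rays from $x_0$, hence constant. Thus $\bar A\equiv0$, again a contradiction.

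\medskip\emph{Step 4: proof of {\rm(c)}.} If (c) fails, the limit is of type II and $\tau(x_k)/d_k\to\bar A(0)$. So $\bar A(0)$ has a negative eigenvalue. We may assume $t_k\to t\ge0$. If $t>0$, then $t\bar A=\nabla^2\log\bar u\ge0$ by \eqref{herg}, a contradiction.

If $t=0$, then $P\to0$ and \eqref{plane} holds. It implies $\Delta\bar P=2\partial_{\nu_0}\bar P$, that is, $\Delta(\bar u\bar P)=\bar u\bar P$. By \eqref{herg}, $\bar u^2\bar P=\int e^{x\cdot(\nu-\nu_0)}d\mu(\nu)$, and by \eqref{growth} the measure $\mu$ is concentrated at $\nu_0$. Thus $\bar P=\bar P(0)e^{2x\cdot\nu_0}$. The pair $(\bar P\,\nu_0\otimes\nu_0,\bar P)$ also satisfies \eqref{growth} and \eqref{plane}. Applying \eqref{liou} to the difference, we get $\bar A=\bar P\,\nu_0\otimes\nu_0\ge0$, a contradiction.
\end{proof}

\section{The decomposition into peaks}\label{dec}

In this section we prove Proposition \ref{peaks}. The smallness of $\Lambda$ enters through the next lemma, which finds a ball that interacts weakly with its complement. We fix $\delta_0$ small; in particular, balls of radius at most $2\delta_0/\eps$ are convex.

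\begin{lem}\label{ball}
Let $x_0\in Z$ and $\Lambda^{1/2}\le\delta\le\delta_0$. There is a ball $B=B(x_0,t)$, with $\delta/\eps\le t\le2\delta/\eps$, such that $d(\partial B,Z)\ge cL/\delta_0$, $u\le\eps^{20}$ within distance $L$ of $\partial B$, and
\begin{equation}\label{cross}
\iint_{B\times(M\setminus B)}\frac{u(x)u(y)}{d(x,y)^2}\le C\eps n\Lambda\delta^{-2},\qquad\text{where }n=\int_Bu .
\end{equation}
\end{lem}

\begin{proof}
Let $n(s)=\int_{B(x_0,s)}u$, with $n(s)=0$ for $s\le0$. The measure $d\sqrt{n(s)}$ has mass at most $C\sqrt\E$. By the Hardy--Littlewood weak type inequality there is $t\in[\delta/\eps,2\delta/\eps]$ such that
\[
\big|\sqrt{n(s)}-\sqrt{n(t)}\big|\le K|s-t|\quad\text{for all }s,\qquad K=C\eps\sqrt\E/\delta .
\]
In particular $|n(s)-n(t)|\le C\eps\E|s-t|/\delta$. A unit ball centered in $Z$ contributes at least $c$ to $\int u$. Hence
\[
1+d(\partial B,Z)\ge c\delta/(\eps\E)=c\delta L/\Lambda\ge cL/\delta_0,
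\]
and the bound on $u$ follows from \eqref{decay}.

With $n=n(t)$, for $s>0$ we have
\[
n-n(t-s)\le\min\{n,2K\sqrt n\,s\},\qquad n(t+s)-n\le2K\sqrt n\,s+K^2s^2 .
\]
So the pairs in \eqref{cross} with $d(x,y)\le s$ have mass at most $5K^2ns^2$ for the measure $u(x)u(y)\,dx\,dy$. Summing over the $O(L)$ dyadic values of $s$ between $1$ and the diameter, we get $CK^2nL\le C\eps n\Lambda\delta^{-2}$. The pairs with $d\le1$ contribute $O(\eps^{20}n)$, which is negligible since $\Lambda\ge c\eps$.
\end{proof}

We denote by $\sym Y$ the symmetric part of $\nabla Y$. For a function $\phi\ge0$ on $B$ we put
\[
\mathcal J(\phi)=\iint_{B\times B}\frac{u(x)u(y)}{d(x,y)}\;\|\phi\|_{L^\infty(B\cap B(x,\,d(x,y)+1))}\,dx\,dy .
\]

\begin{lem}\label{balance}
Let $B$ be as in Lemma \ref{ball}, and let $Y$ be a Lipschitz vector field on $B$ with $|Y|\le2$. Then
\[
\Big|\int_B\langle\tau,\nabla Y\rangle-\frac12\int_B\Phi\langle\nabla S,Y\rangle\Big|\le C\eps^2\mathcal J(|\sym Y|)+C\eps^3n\Lambda\delta^{-2}.
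\]
\end{lem}

\begin{proof}
We test \eqref{div} with $Y$. The boundary term is $O(\eps^{15})$. By \eqref{force} it remains to estimate
\[
\int_B\varrho\langle\nabla v,Y\rangle=\iint_{B\times M}\varrho(x)\varrho(y)\langle\nabla_xG,Y(x)\rangle .
\]
The part with $y\notin B$ is controlled by \eqref{green} and \eqref{cross}. On $B\times B$ we replace $G$ by $\eps^2/(4\pi d)$, with an error $C\eps^4Ln^2\le C\eps^3n\Lambda$. Then we symmetrize in $x$ and $y$. By the first variation formula, $\langle\nabla_xd,Y(x)\rangle+\langle\nabla_yd,Y(y)\rangle$ is the integral of the tangential component of $\sym Y$ along the segment from $x$ to $y$. So it is at most $d\,\|\sym Y\|_{L^\infty(B\cap B(x,d+1))}$ in absolute value; for Lipschitz $Y$ this follows by mollification. This gives the term with $\mathcal J$.
\end{proof}

\begin{lem}\label{virial}
If $\Lambda$ is small enough, then $\int_MD\le C\eps^2\E^{5/3}\le C\eps^{1/3}$.
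\end{lem}

\begin{proof}
Let $B$ be given by Lemma \ref{ball}, with a small constant $\delta$ to be chosen. Let $r=d(\cdot,x_0)$ and $Y=\eps r\nabla r$, so that $\nabla Y=\eps(\gs+O(\delta^2))$. As in \eqref{eta}, $\mathcal J(1)\le C\E^{5/3}$, and also $\int_M\eta u\le C\eps^2\E^{5/3}$. Lemma \ref{balance} and Proposition \ref{point}(a) give
\[
\int_Bu^2|P|\le C\delta^2\int_BD+C\eps^2\E^{5/3}.
\]
Next we integrate Proposition \ref{point}(b) over $B$, with a small fixed $\sigma$. The points outside $B$ contribute $O(\eps^{15})$, so
\[
\int_BD\le C\int_Bu^2|P|+C\eps^2\E^{5/3}.
\]
The constants do not depend on $\delta$. For $\delta$ small we conclude that $\int_BD\le C\eps^2\E^{5/3}$. A bounded number of such balls covers all points within distance $\delta/(2\eps)$ of $Z$, and the remaining set is negligible by \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{peaks}]
By Lemmas \ref{ell} and \ref{virial}, $D\le C\eps^{1/3}$ everywhere. By Lemma \ref{grad}, every limit of type I is then a translate of $U$. The only critical point of $U$ is a nondegenerate maximum, and $u\ge1$ at its local maximum points. It follows that these points $\xi_1,\dots,\xi_N$ are finitely many, that their mutual distances tend to infinity, and that $N\le C\E$. The assertion on $\{u\ge t\}$ follows in the same way.

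To obtain the quantitative statement, set
\[
\zeta_i=\eps^2+\sup_{B(\xi_i,L)}D,\qquad\rho_i=\tfrac{19}{40}|\log\zeta_i|\le L,\qquad B_i=B(\xi_i,\rho_i),\qquad r_i=d(\cdot,\xi_i).
\]
By Lemmas \ref{ell} and \ref{virial}, $\zeta_i\le C\eps^{1/3}$ and $\sum_i\zeta_i\le CL^3\eps^{1/3}$. Since $N\le C/\eps$, H\"older's inequality gives
\begin{equation}\label{sum}
\sum_ie^{-2\rho_i}=\sum_i\zeta_i^{19/20}\le CL^3\eps^{4/15}.
\end{equation}

At $\xi_i$ we have $\nabla h=0$ and $|h|=|Q|/2\le C\zeta_i$. Along a geodesic from $\xi_i$, the covariant derivative of $\nabla h-r_i\nabla r_i$ is $-\beta A\nabla r_i$. As long as $r_i\le\rho_i$ and $|h-r_i^2/2|\le1$, we have $u\ge cU(r_i)$ and $\beta\le CL$, and therefore
\[
|\beta A|+|\nabla(h-r_i^2/2)|+|h-r_i^2/2|\le CL^3\zeta_ie^{2r_i}\le CL^3\zeta_i^{1/20}=o(1).
\]
By continuity this holds on all of $B_i$. In particular $\nabla^2h\ge\gs/2$ on $B_i$. So the balls $B_i$ are disjoint: otherwise $h$ would be strictly convex along a geodesic joining two of its critical points. Thus $d(\xi_i,\xi_j)\ge\rho_i+\rho_j\ge L/4$. We also get $|u-U(r_i)|+|\nabla(u-U(r_i))|\le CL^3\zeta_ie^{2r_i}U(r_i)$ on $B_i$, whence
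\[
\|u-U(r_i)\|_{H^1(B_i)}^2+\Big|\int_{B_i}u^p-\int_{\R^3}U^p\Big|\le CL^4e^{-2\rho_i}.
\]

On $\Omega=M\setminus\bigcup_iB_i$ we have $u\le1/2$. Testing \eqref{sys} with $u$ on $\Omega$ gives
\[
\|u\|_{H^1(\Omega)}^2\le C\sum_i\int_{\partial B_i}u|\nabla u|\le C\sum_ie^{-2\rho_i}.
\]
Finally, let $a_i=(|W_{\eps,\xi_i}|+|\nabla W_{\eps,\xi_i}|)\mathbf 1_{M\setminus B_i}$. Since $\sum_i(1+r_i)^{-4}\le C$, the Cauchy--Schwarz inequality gives
\[
\int_M\Big(\sum_ia_i\Big)^2\le C\sum_i\int_M(1+r_i)^4a_i^2\le CL^4\sum_ie^{-2\rho_i}.
\]
We add these estimates and use \eqref{sum}. Since $4/15>1/4$, we obtain the inequality displayed in Theorem \ref{main}(i). The bound on $v$ follows from \eqref{eta}.
\end{proof}

\section{The location of the peaks}\label{loc}

In this section we prove Proposition \ref{where}. Let $x_0$ be one of the peaks, and let $B=B(x_0,t)$ and $n$ be given by Lemma \ref{ball}. We identify $B$ with a Euclidean ball through normal coordinates; the two distances agree up to a factor $2$. Let $\Xi$ be the set of the peaks in $B$, let $J$ be their number, and let $s(x)$ be the Euclidean distance from $x$ to $\Xi$. By \eqref{decay}, Proposition \ref{peaks} and Lemma \ref{ball},
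\begin{equation}\label{inB}
u\le Ce^{-cs}+\eps^{20}\ \text{ in }B,\qquad cJ\le n\le CJ,\qquad cn\le\int_B\Phi\le Cn .
\end{equation}

We introduce a weight which is small where the peaks are dense:
\[
\mathcal N(x,\rho)=\#\{\xi\in\Xi:|x-\xi|\le\rho\},\qquad\varphi(x)=\min_{\rho\ge1}\frac{J\rho}{\mathcal N(x,\rho)}\qquad(x\in\R^3).
\]
From the definition, $\max\{1,s\}\le\varphi\le J(1+s)$, and $\varphi\le2t$ in $B$. Comparing nested balls we also get
\begin{equation}\label{weight}
\varphi(x)\le(1+|x-y|)\varphi(y),\qquad\varphi(\xi)\le2\varphi(x)\ \text{ if $\xi\in\Xi$ and $|x-\xi|=s(x)$}.
\end{equation}
The next lemma, proved in Appendix \ref{appB}, provides our substitute for a Killing field.

\begin{lem}\label{field}
If $\delta_0$ is small, for every unit vector $e\in\R^3$ there is a Lipschitz vector field $Y$ on $B$ such that
\[
|Y-e|\le C\delta^2,\qquad\eps^2\varphi\,\gs\le\sym Y\le C\eps^2\varphi\,\gs\quad\text{a.e. in }B .
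\]
The constants $\delta_0$ and $C$ do not depend on $\Xi$.
\end{lem}

The weight is chosen so that the electric terms are small.

\begin{lem}\label{coul}
We have $\eps^2\mathcal J(\varphi)+\int_B\varphi\,\eta u\le C\eps n\Lambda\delta^{-2}$.
\end{lem}

\begin{proof}
Let $x\in B$, $\rho\ge1$ and $\rho'=2\rho+s(x)$. If $|y-x|\le\rho$, a point of $\Xi$ nearest to $y$ lies within distance $\rho'$ of $x$. So \eqref{inB} gives
\[
\int_{B\cap\{|y-x|\le\rho\}}u\le C\mathcal N(x,\rho'),\qquad\text{while}\qquad\sup_{|z-x|\le6\rho}\varphi(z)\le\frac{J(6\rho+\rho')}{\mathcal N(x,\rho')} .
\]
Hence the set $|y-x|\le1$, and each dyadic shell $\rho/2<|y-x|\le\rho$, contributes at most $CJ(1+s(x))$ to the integral in $y$ which defines $\mathcal J(\varphi)$. There are $O(L)$ shells, and $\int_B(1+s)u\le CJ$. Thus
\[
\mathcal J(\varphi)+\int_B\varphi u\le Cn^2L\le Cn\Lambda/\eps .
\]
This also bounds the parts of $\int_B\varphi\,\eta u$ which come from $\eps^2$ and from the charge in $B$. For the charge outside $B$ we use $\varphi G\le C\eps/d\le C/d^2$ and \eqref{cross}.
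\end{proof}

Proposition \ref{point}(c) controls $\tau^-$ away from the peaks. We now show that their cores carry a negligible part of the stress.

\begin{lem}\label{neg}
Let $\mathcal R=\int_B\varphi\,\eta u+\eps^{10}$. For every $\sigma>0$ and for $\eps$ small depending on $\sigma$,
\[
\int_B\varphi|\tau^-|\le C\sigma\int_B\varphi D+C_\sigma\mathcal R,
\]
where $C$ does not depend on $\sigma$.
\end{lem}

\begin{proof}
Let $R$ be given by Proposition \ref{point}. We use (c) where $u\le1/R$. Elsewhere we use $|\tau^-|\le C(D+\eta u)$ and (b); by Proposition \ref{peaks}, this happens at bounded distance from $\Xi$. We multiply by $\varphi$, integrate over $B$ and use the first inequality in \eqref{weight}. For some $R'=R'(\sigma)$ we find
\begin{equation}\label{neg1}
\int_B\varphi|\tau^-|\le C\sigma\int_B\varphi D+C_\sigma\sum_{\xi\in\Xi}\varphi(\xi)\int_{B(\xi,R')}u^2|P|+C_\sigma\mathcal R .
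\end{equation}

Fix $\xi\in\Xi$ and $\rho\ge R'$, and let $r=d(\cdot,\xi)$. We test \eqref{div} with $\chi_0(r/\rho)\,r\nabla r$, where $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. On $B(\xi,\rho)$ the derivative of this field is $\gs+O(\eps^2\rho^2)$. Also $|\tau|\le Cu$ and $|\dv\tau|\le C\eta u$. So Proposition \ref{point}(a) gives
\[
\int_{B(\xi,R')}u^2|P|\le C\int_{B(\xi,2\rho)\setminus B(\xi,\rho)}D+C_\rho\int_{B(\xi,2\rho)}\eta u .
\]
Averaging over $\rho=R',2R',\dots,2^{j-1}R'$, we obtain
\[
\int_{B(\xi,R')}u^2|P|\le\frac Cj\int_{B(\xi,2^jR')}D+C_{j,\sigma}\int_{B(\xi,2^jR')}\eta u .
\]
For small $\eps$ the balls $B(\xi,2^jR')$ are disjoint and contained in $B$, and $\varphi(\xi)\le2\varphi$ on each of them by \eqref{weight}. We insert this estimate in \eqref{neg1} and choose $j\ge C_\sigma/\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{where}]
We may assume $\nabla S(x_0)\ne0$. Let $Y$ be given by Lemma \ref{field} with $e=-\nabla S(x_0)/|\nabla S(x_0)|$. By Proposition \ref{law},
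\[
\langle\tau,\nabla Y\rangle\ge\eps^2\varphi(\tr\tau^+-C\tr\tau^-)\ge\eps^2\varphi\,(cD-C|\tau^-|-C\eta u).
\]
By Lemma \ref{neg}, with a small fixed $\sigma$, we get $\int_B\langle\tau,\nabla Y\rangle\ge-C\eps^2\mathcal R$. Lemmas \ref{balance} and \ref{coul} then give
\[
-\int_B\Phi\langle\nabla S,Y\rangle\le C\eps^3n\Lambda\delta^{-2}.
\]
In $B$ we have $-\langle\nabla S,Y\rangle\ge\eps^3(|\nabla_gS_g(x_0)|-C\delta)$. The claim follows from \eqref{inB}.
\end{proof}

\section{The optimality of the threshold}\label{opt}

In this section we construct a closed chain of peaks.

\begin{proof}[Proof of Theorem \ref{sharp}]
On $M=(\R/2\pi\mathbb Z)^3$ take
\[
g=b(y)^2dx^2+dy^2+dz^2,\qquad b(y)=1+(1-\cos y)(2+\sin y).
\]
The function $b$ attains its minimum value $1$ only at $y=0$. Since $S_g=-2b''/b$ and $b'''(0)=3$, we have $|\nabla_gS_g|=6$ on $\{y=0\}$. Let $N=\lceil4\pi/(\eps L)\rceil$, and let $M'$ be the quotient of $(M,\gs)$ by the translation $x\mapsto x+2\pi/N$. Its injectivity radius at a point is $\frac12b(y)\ell+o(1)$, where $\ell=2\pi/(N\eps)=L/2+o(1)$.

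\medskip\emph{Step 1: the Sobolev constant.} Let $\mathcal S$ and $\mathcal S'\ge c$ be the infima of $\|u\|_{H^1}^2/\|u\|_p^2$ on $\R^3$ and on $M'$. The first is attained by $U$, so $\mathcal S=\|U\|_p^{p-2}$. On $M'$ we test with $U(d(\cdot,\xi))$, where $\xi\in\{y=0\}$, and we integrate in normal coordinates up to the cut locus. The volume density is $1+O(\eps^2r^2)$. The domain of integration contains the ball of radius $\ell/2-1$, and it misses the unit ball centered at $(\ell/2+2,0,0)$. Compared with $\R^3$, and up to $O(\eps^2)$, the squared $H^1$ norm therefore drops by at least $c\ell^{-2}e^{-\ell}$, while the integral of the $p$-th power drops by at most $Ce^{-p\ell/2}$. Since $p>2$,
\begin{equation}\label{gap}
\mathcal S'\le\mathcal S-c\,\eps^{1/2}L^{-2}.
\end{equation}

\medskip\emph{Step 2: existence.} For $u\in H^1(M')$ we solve the equation for $v$ and call $V[u]$ the resulting potential. Lifting to $M$, we get as in \eqref{vH1}
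\[
0\le V[u]\le C\eps^2N\|u\|_{H^1}^2\le C\eps\|u\|_{H^1}^2 .
\]
There is a $C^1$ functional $\mathcal G$ with $\mathcal G(0)=0$ and $\mathcal G'(u)\phi=\int V[u]u\phi$. For \eqref{SM} it is $\frac14\int V[u]u^2$; for \eqref{KGM} see \cite{DH} or \cite[Section 2.1]{GMP}. Take a compactly supported cut-off $\chi_1\ge0$ equal to $1$ on $[0,2\|U\|_{H^1}^2]$, and set
\[
I(u)=\tfrac12\|u\|_{H^1}^2-\tfrac1p\|u^+\|_p^p+\chi_1(\|u\|_{H^1}^2)\,\mathcal G(u).
\]
The last term is nonnegative, has bounded support and is $O(\eps)$ in $C^1$. So Palais--Smale sequences are bounded. They are precompact, because the gradient of $I$ is $(1+O(\eps))u$ plus a compact map. The mountain pass theorem gives a critical point $u$ with
\[
I(u)=\big(\tfrac12-\tfrac1p\big)(\mathcal S')^{p/(p-2)}+O(\eps),\qquad\|u\|_{H^1}^2=\|u^+\|_p^p+O(\eps).
\]
Hence both $\|u\|_{H^1}^2$ and $\|u^+\|_p^p$ equal $(\mathcal S')^{p/(p-2)}+O(\eps)$. In particular the cut-off is not active. By the maximum principle, $u$ lifts to a positive solution on $M$. By \eqref{gap} its energy satisfies $\E\le N(1-c\eps^{1/2}L^{-2})$, so $N-\E\to\infty$.

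\medskip\emph{Step 3: location.} Lemma \ref{apriori} applies. At a maximum point $\xi_\eps$ the limit is of type I and belongs to $L^p$, so it is $U$ by (U1). This limit takes up all the $L^p$ norm on $M'$. Therefore $\E/N\to1$, $u$ is uniformly small far from $\xi_\eps$, and $\xi_\eps$ is the only local maximum point in $M'$. So the lifted solution has exactly $N$ local maximum points.

Let $r=d(\cdot,\xi_\eps)$ and $0<\lambda<1$. Testing the equation with $e^{2\lambda r}u$ gives $\int_{M'}e^{2\lambda r}(|\nabla u|^2+u^2)\le C_\lambda$. We cut $u$ off just inside the injectivity radius at $\xi_\eps$ and use it as a test function in $\R^3$. If $y_\eps$ is the coordinate of $\xi_\eps$, we get
\[
\mathcal S\le\mathcal S'+C\eps+C_\lambda e^{-\lambda b(y_\eps)\ell}.
\]
By \eqref{gap}, $\limsup\lambda b(y_\eps)\le1$ for every $\lambda<1$. Hence $y_\eps\to0$, and $|\nabla_gS_g|\to6$ at all the peaks.
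\end{proof}

\appendix

\section{Some key properties of the ground state}\label{appA}

\begin{proof}[Proof of Lemma \ref{coef}]
(i) The function $\lambda=-U'/U$ tends to $1$ and solves $\lambda'=\lambda^2-1-2\lambda/r+U^{p-2}$. By induction all its derivatives tend to $0$. The claims on $\beta$ and $\gamma$ follow from
\[
\beta=r/\lambda,\qquad\gamma=1/(r\lambda)-\lambda'/\lambda^2,\qquad d(-\log U)=\lambda\,dr .
\]
The other two follow from l'H\^opital's rule, since in the variable $h$ we have $H'=-2\U^2/\beta^2$, $(\U^2/\beta)'=-(2+\gamma)\U^2/\beta^2$ and $(\U^2)'=-2\U^2/\beta$.

(ii) Since $\kappa\to1$, it is enough to show that $\kappa>0$ on $[0,\infty)$. We use a Pohozaev function known from the uniqueness theory of radial solutions \cite{PS}. Where $U\ne1$, set
\[
\Pi(r)=r^3H+3r^2U'\frac{F(U)}{f(U)},\qquad\text{so that}\qquad\Pi'=3r^2U'^2\Big[\Big(\frac Ff\Big)'(U)-\frac16\Big].
\]
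By \eqref{ode} and $\kappa\,\U'^2=3\U'^2-2\alpha H$,
\begin{equation}\label{kap}
h\,|\U'|^3\kappa=f(U)H+3F(U)U'/r=r^{-3}f(U)\,\Pi .
\end{equation}
With $s=U^{p-2}$, a direct computation gives
\[
\Big(\frac Ff\Big)'(U)-\frac16=\frac{(6-p)s^2+(3p^2-13p+6)s+2p}{6p\,(s-1)^2}.
\]
For $4\le p<6$ all the coefficients of the numerator are positive. For $2<p<4$ its discriminant $3(p-2)^2(3p^2-14p+3)$ is negative. So $\Pi$ increases on both sides of the point where $U=1$. Since $\Pi(0)=\Pi(\infty)=0$, we get $f(U)\Pi>0$ for $r>0$, $U\ne1$. Where $U=1$, the middle term of \eqref{kap} is $3F(1)U'/r>0$. Finally $\Pi\sim cr^5$ as $r\to0$, which gives $\kappa(0)>0$.

(iii) For $b$ near $b_0$ let $h_b=\U^{-1}(U_b)$, and set $Q_0=-\partial_b(2h_b-|\nabla h_b|^2)|_{b=b_0}$. Equation \eqref{Qeq} holds for $h_b$ without the error term, and $Q$ and $A$ vanish for $b=b_0$. Differentiating it in $b$ gives the equation for $Q_0$. Since $\partial_bh_b=r\psi/U'$ at $b_0$, we have
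\[
Q_0=2\mathcal W/U'^2,\qquad\mathcal W=r^2(\psi'U'-\psi U''),\qquad\mathcal W'=-2\psi U' .
\]
By (U3), $\mathcal W$ first increases from $\mathcal W(0)=0$ and then decreases. The function $r\psi$ solves $y''=(1-(p-1)U^{p-2})y$ and tends to $-\infty$, so $\psi\sim\psi'\sim-ce^r/r$. Hence $\mathcal W$ has a positive limit at infinity, and $\mathcal W>0$ on $(0,\infty)$. Since also $Q_0(0)=-2/U''(0)>0$, we get $Q_0\ge cU^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{grad}]
Let $\mathcal K$ be the closure of the set $\{(u(x),|\nabla u(x)|^2):x\in\R^3\}$. By Harnack's inequality $|\nabla u|\le Cu$. So $\mathcal K$ is compact and meets the vertical axis at most at the origin. For $b>b_0$ the curve $\Gamma_b=\{(U_b(r),U_b'(r)^2):0\le r\le R_b\}$ is a graph over $[0,b]$. It depends continuously on $b$ and misses the origin.

As $b\to\infty$, the function $b^{-1}U_b(b^{1-p/2}r)$ converges to the radial solution of $\Delta\Theta+\Theta^{p-1}=0$ with $\Theta(0)=1$. Since $p<6$, $\Theta$ has a first zero, with nonzero slope. So $\Gamma_b$ tends to infinity uniformly over bounded intervals, and $\mathcal K$ lies strictly below $\Gamma_b$ for large $b$.

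We decrease $b$ and suppose that a first contact occurs at some $b>b_0$. Replacing $u$ by a limit of translates, we may assume that it is attained at a point of $\R^3$. Write $U_b(r)=\U_b(r^2/2)$ and $u=\U_b(h)$. Then $Q=2h-|\nabla h|^2$ is nonnegative and vanishes somewhere. The derivation of \eqref{Qeq} used only \eqref{ode}, so with $\alpha=-\U_b''/\U_b'$ we have
\[
\Delta Q-2\alpha\nabla h\cdot\nabla Q-2(\alpha+\alpha'|\nabla h|^2)Q=-2|I-\nabla^2h|^2 .
\]
By the strong maximum principle $Q\equiv0$ and $\nabla^2h=I$, that is, $h=|x-x_0|^2/2$. This contradicts $h<R_b^2/2$.

Hence there is no contact, and letting $b\downarrow b_0$ we obtain the two inequalities. If equality holds at a point, the same argument with $b=b_0$ gives $u=U(|x-x_0|)$.
\end{proof}

\section{An almost parallel expanding vector field}\label{appB}

The construction combines a Whitney decomposition with ideas related to Alberti's Lusin type theorem for gradients \cite{Al} and to the monotone maps of \cite{KMW}. In Steps 1--3 everything is Euclidean.

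\begin{proof}[Proof of Lemma \ref{field}]
By \eqref{weight}, $\varphi$ is continuous. For $\lambda>0$ the set $O_\lambda=\{\varphi<\lambda\}$ is open and bounded, and it is empty for $\lambda\le1$. Put $\theta_0=1/260$ and let $0<\theta\le\theta_0$.

\medskip\emph{Step 1: one level.} We claim that there are Lipschitz maps $y_\lambda:\R^3\to\R^3$, vanishing outside $O_\lambda$, such that almost everywhere
\begin{equation}\label{level}
\begin{gathered}
|y_\lambda|\le C\lambda,\qquad|\nabla y_\lambda|\le C,\qquad\nabla y_\lambda=I\ \text{ in }O_{\theta\lambda},\\
\sym y_\lambda\le\big(1+C\theta\,\mathbf 1_{O_\lambda\setminus O_{\theta_0\lambda}}\big)I,
\end{gathered}
\end{equation}
with $C$ independent of $\theta$.

Each $x\in O_\lambda$ has a radius $\rho\ge1$ with $J\rho<\lambda\mathcal N(x,\rho)$. By Vitali's lemma, $O_\lambda$ is covered by balls whose radii add up to at most $5\lambda$. Hence $\dist(\cdot,\R^3\setminus O_\lambda)\le5\lambda$. Take a Whitney covering of $O_\lambda$ by balls $B_j$ with centers $x_j$ and radii $r_j=\frac1{10}\dist(x_j,\R^3\setminus O_\lambda)$. The doubled balls $2B_j$ are locally finite in $O_\lambda$ and have bounded overlap. Choose $z_j\notin O_\lambda$ with $|z_j-x_j|=10r_j$.

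If $x\in O_{\theta\lambda}\cap2B_j$, then for some $\rho\ge1$
\[
\frac{J\rho}{\theta\lambda}<\mathcal N(x,\rho)\le\mathcal N(z_j,\rho+12r_j)\le\frac{J(\rho+12r_j)}\lambda ,
\]
so $\rho\le r_j$. All these balls of radius $\rho$ therefore lie within distance $13r_j$ of $z_j$, and together they contain at most $13Jr_j/\lambda$ points of $\Xi$. By Vitali's lemma again, $O_{\theta\lambda}\cap2B_j$ is covered by balls whose radii add up to at most $65\theta r_j$. Thus its image under a real $1$-Lipschitz function has length at most $130\,\theta r_j$.

We use this fact twice. First we apply it with $\theta_0$ in place of $\theta$ to the function $|x-x_j|$, whose image has length at most $r_j/2$. So there is a radial cut-off equal to $1$ on $B_j$ and to $0$ outside $2B_j$, with Lipschitz constant $2/r_j$, whose gradient vanishes in $O_{\theta_0\lambda}$. Dividing by the sum of these cut-offs, we get a partition of unity $\chi_j$ on $O_\lambda$ with $|\nabla\chi_j|\le C/r_j$ and $\nabla\chi_j=0$ in $O_{\theta_0\lambda}$.

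Next, let $I_j^i$ be the projection of $O_{\theta\lambda}\cap2B_j$ on the $i$-th axis. Define
\[
\pi_j(x)=\big(|I_j^i\cap(-\infty,x^i)|\big)_{i=1,2,3},\qquad y_\lambda=\sum_j\chi_j\pi_j .
\]
Then $|\pi_j|\le C\theta r_j$, so $|y_\lambda|\le C\dist(\cdot,\R^3\setminus O_\lambda)$. In the formula $\nabla y_\lambda=\sum\chi_j\nabla\pi_j+\sum\pi_j\otimes\nabla\chi_j$, the first sum is diagonal with entries in $[0,1]$ and equals $I$ in $O_{\theta\lambda}$. The second is $O(\theta)$ and vanishes in $O_{\theta_0\lambda}$. This proves \eqref{level}.

\medskip\emph{Step 2: an expanding field.} Let $\lambda_0$ be the power of $2$ with $t<\theta\lambda_0\le2t$. The sums below run over $\lambda\in2^{\mathbb Z}$ with $\lambda\le\lambda_0$. Set $X=\sum\lambda\,(x-y_\lambda(x))$. Since $\nabla y_\lambda=0$ a.e. outside $O_\lambda$, \eqref{level} gives in $B$
\[
\sym X\ge\Big(\sum_{\lambda\le\varphi}\lambda-C\theta\sum_{\lambda\le\varphi/\theta_0}\lambda\Big)I,\qquad|\nabla X|\le C\sum_{\lambda\le\varphi/\theta}\lambda .
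\]
We now fix $\theta$ small. Then $\sym X\ge\frac12\varphi I$, $|\nabla X|\le C\varphi$ and $|X|\le Ct^2$ in $B$.

\medskip\emph{Step 3: an approximate primitive.} For Lipschitz maps on $B$ we use the norm $\|E\|=\mathrm{Lip}\,E+t^{-1}\sup|E|$. Let $E$ be a Lipschitz matrix field on $B$, extended to $\R^3$ by composing with the nearest point projection. Put $E_\lambda(x)=E(x-y_\lambda(x))$. Then $E_\lambda=E$ for $\lambda\le1$. Also $E_{2\lambda_0}$ is constant on $B$, because $B\subset O_{2\theta\lambda_0}$. The difference $E_\lambda-E_{2\lambda}$ is bounded by $C\lambda\|E\|$ and is locally constant in $O_{\theta\lambda}$, while $y_{\theta\lambda}$ vanishes outside $O_{\theta\lambda}$. Therefore the linear operator
\[
\mathcal YE=E_{2\lambda_0}\,x+\sum(E_\lambda-E_{2\lambda})\,y_{\theta\lambda}
\]
satisfies $\nabla(\mathcal YE)-E=\sum(E_\lambda-E_{2\lambda})(\nabla y_{\theta\lambda}-I)$ in $B$. Only the terms with $\theta^2\lambda\le\varphi$ contribute to this sum. Hence
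\begin{equation}\label{prim}
|\nabla(\mathcal YE)-E|\le C\|E\|\varphi,\qquad\|\mathcal YE\|\le Ct\|E\| .
\end{equation}

\medskip\emph{Step 4: the curved metric.} We look for $Y$ as a $1$-form. Its covariant derivative is $\partial Y-\Gamma Y$, where $(\Gamma Y)_{ij}=\Gamma_{ij}^kY_k$. In normal coordinates $|\Gamma|\le C\eps^2t$ and $|\partial\Gamma|\le C\eps^2$, so $\|\Gamma Y\|\le C\eps^2t\|Y\|$. Thus the operator $Y\mapsto\mathcal Y(\Gamma Y)$ has norm at most $C\delta^2$. Given $K\ge1$, if $\delta_0$ is small depending on $K$, the equation
\[
Y=e+K\eps^2X+\mathcal Y(\Gamma Y)
\]
has a solution with $\|Y-e\|\le CK\delta^2/t\le1/t$. Then $\|\Gamma Y\|\le C\eps^2$, and \eqref{prim} gives
\[
\partial Y-\Gamma Y=K\eps^2\,\partial X+O(\eps^2\varphi),
\]
with a constant independent of $K$. We choose $K$ large and use Step 2. The vector field dual to $Y$ has the required properties.
\end{proof}

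\end{document}
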